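\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defs}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Cloc}{C_{\mathrm{loc}}}
\newcommand{\Tb}{\mathfrak{T}_{\mathrm{b}}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mJ}{\mathcal{J}}

\title[Monotonicity, Data Assimilation and Statistical Solutions]{A monotonicity proof of downscaling data assimilation for statistical solutions of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


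\begin{document}

\begin{abstract}
Biswas, Foias, Mondaini and Titi showed that nudging recovers a statistical solution of the two-dimensional periodic Navier-Stokes equations, exponentially fast, from the statistics of its coarse mesh observations. We derive their theorem from one time-independent inequality: the nudged operator is monotone about the reference solution when it is tested against $A+\beta$, where $A$ is the Stokes operator and $\beta$ is the nudging parameter. The same inequality constructs the determining map, proves its continuity, and shows that coarse mesh statistics determine statistical solutions. Modes, volume elements and nodal values are treated together, no logarithmic inequality is used, and the hypotheses are weaker than the original ones.
\end{abstract}

\maketitle

\section{Introduction}

A forecast of a fluid flow has to start from a state that is only partly known, because instruments sample the flow on a mesh much coarser than its smallest active scales. Data assimilation supplies the missing scales by combining a long record of such measurements with the equations of motion. When the initial state is random, the record is random too, and the object to be recovered is a probability distribution of trajectories. Such a distribution is called a \emph{statistical solution} \cite{Foias72,VF88}.

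That coarse information can suffice goes back to the determining modes of Foias and Prodi \cite{FP67}. Azouani, Olson and Titi \cite{AOT} turned this principle into a convergent \emph{nudging} algorithm for general observables. Later work covers noisy measurements \cite{BOT}, convergence in stronger norms \cite{BBM}, the precise relation to determining modes \cite{CFMV}, and abstract semilinear parabolic equations \cite{DHPZ}. For a model $u'=N(u)$ observed through a finite-rank interpolant $J$, the algorithm solves
\[
 w'=N(w)-\beta(Jw-v),\qquad w(0)=0,
\]
with the record $v=Ju$ as input. The assignment $W_+:v\mapsto w$ is the forward-in-time version of the \emph{determining map} of \cite{FJKT12,FJKT14}.

The main theorem of Biswas, Foias, Mondaini and Titi \cite[Theorem 4.1]{BFMT} concerns the two-dimensional periodic Navier-Stokes equations. It says that the image under $W_+$ of the law of the record approaches the law of the flow exponentially in time, in the Kantorovich metric. They go on to show that the law of the record determines the statistical solution \cite[Theorems 4.2--4.4]{BFMT}.

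The work lies in estimating the difference $z$ of two nudged solutions. If the interpolation error is controlled by one derivative, an elementary $L^2$ estimate is available; see \cite[Proposition 1]{AOT} and, for the determining map with Fourier modes, \cite{BH}. Nodal values require two derivatives. In that case \cite{AOT,BOT,BFMT} test the equation with $Az$, apply the Br\'ezis-Gallouet inequality, and minimize a function of the form $r-\zeta(1+\log r)$. The proof in \cite{BFMT} also uses a second logarithmic inequality and a separate uniform enstrophy bound for $w$. That bound confines the inputs to a ball in $H^1$, which in turn calls for further estimates on $J$.

Our aim is to show that all these steps can be dropped if one tests with $(A+\beta)z$. The reason is as follows. Agmon's inequality bounds the worst nonlinear term by a small multiple of $\|Az\|_{L^2}^2$ plus $cG^4\|z\|_{L^2}^2$, where $G$ is the Grashof number. The multiplier $Az$ offers only $\beta\|\nabla z\|_{L^2}^2$ to absorb the latter, which would cost $\beta\gtrsim G^4$. The multiplier $(A+\beta)z$ offers $\beta^2\|z\|_{L^2}^2$, so $\beta\gtrsim G^2$ is enough, and this is less than \cite{BFMT} assumes. The resulting inequality, Lemma \ref{lemMono}, restricts the size of only one of the two fields being compared. Taking that field to be zero gives existence for the nudged equation. Taking it to be a nudged solution gives uniqueness and continuity. Taking it to be the reference flow gives convergence and determination.

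In this way we prove Theorems 4.1--4.4 and Corollary 4.1 of \cite{BFMT}, under weaker hypotheses (Remark \ref{rmkCompare}), using only the textbook facts listed in section \ref{secPrelim}. The determining map on the whole time axis and its differentiability, also studied in \cite{BFMT}, are not needed and are not discussed. Weighted sums of energy and enstrophy are a familiar device; the point here is the choice of the weight and what it removes. The passage from trajectories to measures in Theorem \ref{thmMain} is that of \cite{BFMT}. Viewing the reference flow as a nudged solution is standard \cite{AOT,FJKT14}, and Lemma \ref{lemTransfer} uses McShane's extension formula \cite{McShane}.

\section{Preliminaries}\label{secPrelim}

This section fixes the notation and states the classical facts that we use. Those in subsection \ref{subsecNSE} can be found in \cite{CF,Temam97,Temam01}.

\subsection{Navier-Stokes equations and functional setting}\label{subsecNSE}

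We work on the periodic square $[0,2\pi]^2$ with unit viscosity. The case of side $L$ and viscosity $\nu$ reduces to this one through $u(x,t)=\nu\kappa_0\tilde u(\kappa_0x,\nu\kappa_0^2t)$, where $\kappa_0=2\pi/L$. To restore dimensions below, read $\kappa_0h$ for $h$ and $\nu\kappa_0^2t$ for $t$, and divide $L^2$ norms of velocities by $\nu$.

Let $\dot L^2$ be the space of square-integrable periodic vector fields of mean zero, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $H$ be its divergence-free subspace and $P_\sigma$ the orthogonal projector onto $H$. The space $V=H\cap H^1_{\mathrm{per}}$ has the norm $\|u\|=|\nabla u|$. The Stokes operator $A=-\Delta$, with $D(A)=H\cap H^2_{\mathrm{per}}$, is self-adjoint with compact inverse, and its eigenvalues are at least $1$. We write $P_N$ for the projector onto its first $N$ eigenfunctions. The bilinear map $B(u,z)=P_\sigma[(u\cdot\nabla)z]$ is bounded from $V\times V$ to $V'$. The Navier-Stokes equations with a time-independent force $f\in H$ read
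\begin{equation}\label{NSE}
 u'+Au+B(u,u)=f,
\end{equation}
and the Grashof number is $G=|f|$. They generate a semigroup of continuous maps $S(t):H\to H$. Its global attractor $\mA$ is bounded in $D(A)$, and $\|u\|\le G$ on $\mA$.

For $u,z\in D(A)$, integration by parts gives
\begin{equation}\label{identities}
\begin{gathered}
 (B(u,z),z)=0,\qquad (B(z,z),Az)=0,\\
 (B(u,z),Az)=\sum_{k=1}^2\big((\partial_ku\cdot\nabla)z,\partial_kz\big).
\end{gathered}
\end{equation}
The inequalities of Ladyzhenskaya and Agmon give, with an absolute constant $c_0$,
\begin{equation}\label{LA}
 \|\nabla z\|_{L^4}^2\le c_0\|z\|\,|Az|,\qquad \|z\|_{L^\infty}\le c_0|z|^{1/2}|Az|^{1/2}.
\end{equation}

Finally, set $Y_T=L^2(0,T;D(A))\cap H^1(0,T;H)$. By the Aubin-Lions lemma, $Y_T$ embeds compactly in $L^2(0,T;V)$. By the Lions-Magenes lemma, it embeds continuously in $C([0,T];V)$, and for $z\in Y_T$ the function $\|z\|^2$ is absolutely continuous with derivative $2(z',Az)$. A solution on $[0,T]$ is called \emph{strong} if it belongs to $Y_T$, and a solution on $\R_+=[0,\infty)$ is strong if this holds for all $T$.

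\subsection{Spaces of continuous functions}

For an interval $I$ and a Banach space $Z$, let $\Cloc(I;Z)$ be the space of continuous paths with the topology of locally uniform convergence. On $\Cloc(\R_+;\dot L^2)$ and its subspace $\Cloc(\R_+;H)$ we use the same metric as \cite{BFMT}:
\begin{equation}\label{metric}
 d(u_1,u_2)=\sum_{k\ge1}2^{-k}\,\theta\Big(\sup_{[0,k]}|u_1-u_2|\Big),\qquad \theta(r)=\frac{r}{1+r}.
\end{equation}
Since the weights sum to $1$,
\begin{equation}\label{metricbounds}
 \theta(|u_1(0)-u_2(0)|)\le d(u_1,u_2)\le\sup_{\R_+}|u_1-u_2|.
\end{equation}
The evaluations $\mE_tu=u(t)$ and the translations $\tau_tu=u(t+\cdot)$ are continuous.

\subsection{Interpolant operators}

An \emph{interpolant} of resolution $h$ is a linear operator $J:D(A)\to\dot L^2$ of finite rank such that
\begin{equation}\label{interp}
 |\varphi-J\varphi|\le c_1h\|\varphi\|+c_2h^2|A\varphi|\qquad\forall\varphi\in D(A).
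\end{equation}
In particular, $J$ is bounded. This covers both classes in \cite{AOT,BFMT}: Type I, where $c_2=0$ (Fourier modes, volume elements), and Type II (nodal values). We let $J$ act on paths by $(\mJ u)(t)=J(u(t))$.

\section{The Determining Map}\label{secDetMap}

Throughout the rest of the paper, $J$ is an interpolant and $\beta>0$ satisfies
\begin{equation}\label{hyp}
 (c_1^2+c_2)\,\beta h^2\le\frac1{100},\qquad 512\,c_0^2\,G^2\le1+\beta.
\end{equation}
We write the nudged equation with input $v\in\Cloc(\R_+;\dot L^2)$ as
\begin{equation}\label{nudged}
 w'+F(w)=f+\beta P_\sigma v,\qquad F(w):=Aw+B(w,w)+\beta P_\sigma Jw.
\end{equation}
We first prove the monotonicity inequality for $F$, and then read off what we need about \eqref{nudged}.

\subsection{Monotonicity of the nudged operator}

\begin{lem}\label{lemMono}
Let $u,w\in D(A)$ and $z=w-u$. Let $\alpha\ge\beta$ satisfy $256\,c_0^2\|u\|^2\le1+\alpha$, and put $\Lambda=A+\alpha$. Then
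\begin{equation}\label{mono}
 \big(F(w)-F(u)+(\alpha-\beta)z,\ \Lambda z\big)\ge\tfrac34|\Lambda z|^2.
\end{equation}
\end{lem}

\begin{proof}
Expanding in eigenfunctions of $A$, we see that
\begin{equation}\label{spectral}
 \text{each of}\quad |Az|,\quad (1+\alpha)^{1/2}\|z\|,\quad (1+\alpha)|z|\quad\text{is at most }|\Lambda z|.
\end{equation}
The first factor in \eqref{mono} equals
\[
 \Lambda z+\beta P_\sigma(Jz-z)+B(u,z)+B(z,u)+B(z,z).
\]
By \eqref{identities}, the last term is orthogonal to $\Lambda z$. By \eqref{interp}, \eqref{hyp} and \eqref{spectral},
\[
 \beta|Jz-z|\le\big(c_1h\beta^{1/2}+c_2h^2\beta\big)|\Lambda z|\le\tfrac18|\Lambda z|.
\]
Since $c_0\|u\|\le\frac1{16}(1+\alpha)^{1/2}$, we get from \eqref{identities}, \eqref{LA} and \eqref{spectral} that
\begin{align*}
 |(B(u,z),\Lambda z)|&\le\|u\|\,\|\nabla z\|_{L^4}^2\le c_0\|u\|\,\|z\|\,|Az|\le\tfrac1{16}|\Lambda z|^2,\\
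 |B(z,u)|&\le\|u\|\,\|z\|_{L^\infty}\le c_0\|u\|\,|z|^{1/2}|Az|^{1/2}\le\tfrac1{16}|\Lambda z|.
\end{align*}
As $1-\frac18-\frac1{16}-\frac1{16}=\frac34$, this proves \eqref{mono}.
\end{proof}

Let $w_1,w_2$ be strong solutions of \eqref{nudged} on $[0,T]$ with inputs $v_1,v_2$. Choose $\alpha\ge\beta$ with $256\,c_0^2\max_{[0,T]}\|w_1\|^2\le1+\alpha$, and set
\[
 z=w_2-w_1,\qquad E=\|z\|^2+\alpha|z|^2.
\]
Then $E'=2(z',\Lambda z)$. Subtracting the two equations, and using \eqref{mono} together with $2(g,\Lambda z)\le2|g|^2+\frac12|\Lambda z|^2$, we obtain
\begin{equation}\label{energy}
 E'+|\Lambda z|^2\le2(\alpha-\beta)E+2\beta^2|v_2-v_1|^2\qquad\text{a.e. on }[0,T].
\end{equation}

\subsection{The map $W_+$ and its basic properties}

\begin{prop}\label{propW}
For every $v\in\Cloc(\R_+;\dot L^2)$, equation \eqref{nudged} has exactly one strong solution $w$ on $\R_+$ with $w(0)=0$. The map $v\mapsto w$ is continuous from $\Cloc(\R_+;\dot L^2)$ to $\Cloc(\R_+;V)$.
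\end{prop}

\begin{proof}
It suffices to work on an arbitrary interval $[0,T]$. If $w_1(0)=w_2(0)$, then \eqref{energy} and Gronwall's inequality give
\[
 \sup_{[0,T]}\|w_2-w_1\|^2\le2\beta^2Te^{2\alpha T}\sup_{[0,T]}|v_2-v_1|^2.
\]
Since $\alpha$ does not depend on $w_2$ or $v_2$, this proves both uniqueness and continuity.

For existence, put $g=f+\beta P_\sigma v$ and consider the Galerkin system
\[
 w_N'+P_NF(w_N)=P_Ng,\qquad w_N(0)=0,
\]
in $P_NH$. Test it with $(A+\beta)w_N\in P_NH$. Lemma \ref{lemMono}, with $u=0$ and $\alpha=\beta$, yields as above
\[
 \|w_N(t)\|^2+\int_0^t|Aw_N|^2\,\rd s\le2\int_0^T|g|^2\,\rd s.
\]
Hence $w_N$ exists on $[0,T]$. By \eqref{LA} and \eqref{interp}, $|F(w_N)|\le C(1+\|w_N\|)|Aw_N|$ with $C$ independent of $N$, so $(w_N)$ is bounded in $Y_T$. A subsequence converges to some $w$, weakly in $Y_T$ and strongly in $L^2(0,T;V)$. The linear terms and the initial condition pass to the weak limit, and $B(w_N,w_N)\to B(w,w)$ in $L^1(0,T;V')$. Thus $w$ is a strong solution.
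\end{proof}

\begin{defs}
The \textbf{determining map} $W_+:\Cloc(\R_+;\dot L^2)\to\Cloc(\R_+;V)$ sends $v$ to the solution given by Proposition \ref{propW}.
\end{defs}

When one of the two solutions is no larger than the reference flow, the growth term in \eqref{energy} is absent.

\begin{prop}\label{propStab}
Let $w_1,w_2$ be strong solutions of \eqref{nudged} on $\R_+$ with inputs $v_1,v_2$, and suppose that $\|w_1(t)\|\le\sqrt2\,G$ for all $t$. Then, for all $t\ge0$,
\begin{equation}\label{stab}
 |w_2(t)-w_1(t)|\le e^{-(1+\beta)t/2}\|w_2(0)-w_1(0)\|+\sqrt2\,\sup_{[0,t]}|v_2-v_1|.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{hyp}, we may take $\alpha=\beta$ in \eqref{energy}. Since $|\Lambda z|^2\ge(1+\beta)E$,
\[
 E(t)\le e^{-(1+\beta)t}E(0)+\frac{2\beta^2}{1+\beta}\sup_{[0,t]}|v_2-v_1|^2.
\]
Divide by $1+\beta$, use $|z|^2\le E/(1+\beta)\le\|z\|^2$, and take square roots.
\end{proof}

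\section{Study of Statistical Solutions}\label{secStat}

We now pass from trajectories to measures. After the definitions in subsection \ref{subsecMeas}, the main theorem is proved in subsection \ref{subsecDA} and the determination results in subsection \ref{subsecDet}. All of them come from \eqref{stab}.

\subsection{Measures and statistical solutions}\label{subsecMeas}

We write $a\mu$ for the image of a Borel probability measure $\mu$ under a Borel map $a$ defined on a set that carries $\mu$. For Borel probability measures with finite first moment on a separable metric space $M$, the Kantorovich metric is
\[
 \gamma_M(\mu,\eta)=\sup\Big\{\int\varphi\,\rd\mu-\int\varphi\,\rd\eta\ :\ \varphi:M\to\R\text{ is $1$-Lipschitz}\Big\}.
\]
It is unchanged if $M$ is replaced by a subspace carrying both measures, because Lipschitz functions extend with the same constant \cite{McShane}. We denote it by $\Gamma$ on the path spaces with the metric \eqref{metric}. All the measures below are carried by bounded sets. Directly from the definition,
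\begin{equation}\label{coupling}
 \gamma_M(a\mu,b\mu)\le\sup_x\operatorname{dist}_M(a(x),b(x)).
\end{equation}

Let $I$ be $\R_+$ or $\R$. A \emph{trajectory statistical solution} on $I$ is a Borel probability measure on $\Cloc(I;H)$ carried by the solutions of \eqref{NSE}, that is, by the paths with $u(t)=S(t-s)u(s)$ for $s\le t$. Fix any finite $R\ge\sup_{\varphi\in\mA}|A\varphi|$, and let $\Tb^I$ be the set of solutions on $I$ with all their values in
\[
 K=\{\varphi\in D(A):\ \|\varphi\|\le\sqrt2\,G,\ |A\varphi|\le R\}.
\]
We abbreviate $\Tb^+=\Tb^{\R_+}$ and note that $\tau_t\Tb^+\subset\Tb^+$ for $t\ge0$. The set used in \cite{BFMT} corresponds to one explicit value of $R$. Neither \eqref{hyp} nor our convergence estimates depend on this value.

\begin{lem}\label{lemTb}
The set $\Tb^I$ is compact in $\Cloc(I;H)$, and $\mJ:\Tb^I\to\Cloc(I;\dot L^2)$ is continuous. Every $u\in\Tb^+$ is a strong solution of \eqref{nudged} with input $\mJ u$.
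\end{lem}

\begin{proof}
The set $K$ is compact in $H$, and $\Tb^I$ is closed because each $S(t)$ is continuous. By \eqref{NSE} and \eqref{LA}, its elements satisfy $|u'|\le G+R+c_0R^2$. They are therefore strong solutions, and $\Tb^I$ is compact by the Arzel\`a-Ascoli theorem.

A sequence in $K$ that converges in $H$ converges weakly in $D(A)$, so its image under the bounded finite-rank operator $J$ converges in norm. Hence $J$ is uniformly continuous on the compact space $(K,|\cdot|)$, which gives the claim about $\mJ$. For the last assertion, add $\beta P_\sigma Ju$ to both sides of \eqref{NSE}.
\end{proof}

\subsection{Ensemble downscaling data assimilation}\label{subsecDA}

By Proposition \ref{propW} and Lemma \ref{lemTb}, the map $W_+\circ\mJ$ is continuous on $\Tb^+$. So the measure $(W_+\circ\mJ)\mu$, which is computed from the observed statistics $\mJ\mu$ alone, is well defined whenever $\mu$ is carried by $\Tb^+$.

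\begin{thm}\label{thmMain}
Let $J$ be an interpolant and assume \eqref{hyp}. Let $\mu$ be a trajectory statistical solution on $\R_+$ carried by $\Tb^+$. Then, for all $t\ge0$,
\begin{align*}
 \Gamma\big((\tau_t\circ W_+\circ\mJ)\mu,\ \tau_t\mu\big)&\le\sqrt2\,G\,e^{-(1+\beta)t/2},\\
 \gamma_H\big((\mE_t\circ W_+\circ\mJ)\mu,\ \mE_t\mu\big)&\le\sqrt2\,G\,e^{-(1+\beta)t/2}.
\end{align*}
\end{thm}

\begin{proof}
For $u\in\Tb^+$, both $w_1=u$ and $w_2=W_+(\mJ u)$ solve \eqref{nudged} with input $\mJ u$. Since $w_2(0)=0$, \eqref{stab} gives
\begin{equation}\label{sync}
 \sup_{s\ge t}|W_+(\mJ u)(s)-u(s)|\le\sqrt2\,G\,e^{-(1+\beta)t/2}\qquad\forall u\in\Tb^+.
\end{equation}
Both claims now follow from \eqref{coupling} and \eqref{metricbounds}.
\end{proof}

\begin{cor}\label{corWeak}
Under the same hypotheses, for every continuous $\Phi:\Cloc(\R_+;H)\to\R$,
\[
 \int\Phi\,\rd(\tau_t\circ W_+\circ\mJ)\mu-\int\Phi\,\rd(\tau_t\mu)\to0\qquad\text{as }t\to\infty.
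\]
The same holds with $\mE_t$ in place of $\tau_t$ and any continuous $\varphi:H\to\R$ in place of $\Phi$.
\end{cor}

\begin{proof}
Let $\varepsilon>0$. Since $\Tb^+$ is compact, there is $\delta>0$ such that $|\Phi(p)-\Phi(q)|<\varepsilon$ whenever $p\in\Tb^+$, $q\in\Cloc(\R_+;H)$ and $d(p,q)<\delta$. For large $t$, \eqref{sync} shows that this applies to $p=\tau_tu$ and $q=\tau_tW_+(\mJ u)$, for all $u\in\Tb^+$. Integrate in $u$. For the second claim, take $\Phi=\varphi\circ\mE_0$.
\end{proof}

\begin{rmk}\label{rmkCompare}
Let us check that the hypotheses of \cite[Theorems 4.1--4.4]{BFMT} imply ours. They include $\beta h^2\le c_2^*$ and
\[
 \beta\ge x\log x,\qquad x=c_1^*\big(G^2/\beta+\rho^2\big),
\]
where the radius $\rho$ of the ball of inputs is always at least $G$. There $(c_1^2+c_2)c_2^*$ is a sufficiently small absolute constant and $c_1^*$ is a sufficiently large one; neither value is specified. The first condition is thus the first part of \eqref{hyp}. Since $x\le1+x\log x$ for all $x>0$, the second gives $c_1^*G^2\le1+\beta$, which is the second part. By uniqueness, the map $W_+$ of \cite{BFMT} is a restriction of ours. Hence Theorem \ref{thmMain} contains \cite[Theorem 4.1]{BFMT}, whose proof gives the rate $e^{-\beta t/4}$.

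We have not used the other assumptions made there, namely the $H^1$ estimate for $J$ and the strengthened form of \eqref{interp} for Type II interpolants. For large $G$, the conditions of \cite{BFMT} force $\beta\gtrsim G^2\log G$ for Type I and $\beta\gtrsim G^3$ for Type II, against $\beta\gtrsim G^2$ here. We do not claim that $G^2$ is optimal: for the synchronization of a single periodic flow, the logarithmic method of \cite[Theorem 2]{AOT} reaches $G(1+\log(1+G))$.
\end{rmk}

\subsection{Determining parameters for statistical solutions}\label{subsecDet}

To compare two statistical solutions we do not need $W_+$. We apply \eqref{stab} to two solutions of \eqref{NSE}, and transfer the result to measures by the following lemma.

\begin{lem}\label{lemTransfer}
Let $a$ and $b$ be continuous maps from a compact metric space $X$ into separable metric spaces $(M_1,d_1)$ and $(M_2,d_2)$. Suppose that, for some $\varepsilon\ge0$ and $\ell>0$,
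\[
 d_1(a(x),a(y))\le\varepsilon+\ell\,d_2(b(x),b(y))\qquad\forall x,y\in X.
\]
Then $\gamma_{M_1}(a\mu,a\eta)\le\varepsilon+\ell\,\gamma_{M_2}(b\mu,b\eta)$ for all Borel probability measures $\mu,\eta$ on $X$.
\end{lem}

\begin{proof}
Given a $1$-Lipschitz function $\varphi$ on $M_1$, define on $M_2$ the $\ell$-Lipschitz function
\[
 \psi(q)=\inf_{y\in X}\big[\varphi(a(y))+\ell\,d_2(q,b(y))\big].
\]
Taking $y=x$ shows that $\psi(b(x))\le\varphi(a(x))$, and the hypothesis shows that $\psi(b(x))\ge\varphi(a(x))-\varepsilon$. Hence
\[
 \int\varphi\circ a\,\rd(\mu-\eta)\le\varepsilon+\int\psi\circ b\,\rd(\mu-\eta)\le\varepsilon+\ell\,\gamma_{M_2}(b\mu,b\eta).\qedhere
\]
\end{proof}

\begin{prop}\label{propDet}
Let $\mu,\eta$ be trajectory statistical solutions carried by $\Tb^+$, and put $\varepsilon_n=2\sqrt2\,G\,e^{-(1+\beta)n/2}$. Then, for all $t\ge0$ and $n\in\N$,
\begin{align}
 \Gamma(\tau_{t+n}\mu,\tau_{t+n}\eta)&\le\varepsilon_n+2^{n+1/2}\,\Gamma\big((\tau_t\circ\mJ)\mu,(\tau_t\circ\mJ)\eta\big),\label{det1}\\
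 \gamma_H(\mE_t\mu,\mE_t\eta)&\le(1+2\sqrt2\,G)\,\Gamma(\tau_t\mu,\tau_t\eta).\label{det2}
\end{align}
\end{prop}

\begin{proof}
Since $\tau_t$ preserves $\Tb^+$ and commutes with $\mJ$, we may assume $t=0$. Let $u_1,u_2\in\Tb^+$. By Lemma \ref{lemTb} and \eqref{stab},
\[
 \sup_{[n,n+k]}|u_1-u_2|\le\varepsilon_n+\sqrt2\sup_{[0,n+k]}|\mJ u_1-\mJ u_2|\qquad\forall k\ge1.
\]
Apply $\theta$, which is increasing and satisfies $\theta(\varepsilon_n+\sqrt2\,r)\le\varepsilon_n+\sqrt2\,\theta(r)$. Summing with the weights $2^{-k}=2^n2^{-(n+k)}$, we get
\[
 d(\tau_nu_1,\tau_nu_2)\le\varepsilon_n+2^{n+1/2}\,d(\mJ u_1,\mJ u_2).
\]
Also, $r=|u_1(0)-u_2(0)|$ is at most $2\sqrt2\,G$, so \eqref{metricbounds} gives
\[
 |\mE_0u_1-\mE_0u_2|=(1+r)\theta(r)\le(1+2\sqrt2\,G)\,d(u_1,u_2).
\]
Lemma \ref{lemTransfer} turns the last two displays into \eqref{det1} and \eqref{det2}.
\end{proof}

We begin with measures on complete trajectories, as in \cite[Theorem 4.2]{BFMT}.

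\begin{thm}\label{thmAttr}
Assume \eqref{hyp}. Let $\mu,\eta$ be trajectory statistical solutions on $\R$ carried by the trajectories that lie in $\mA$. If $\mJ\mu=\mJ\eta$, then $\mu=\eta$.
\end{thm}

\begin{proof}
Both measures are carried by $\Tb^{\R}$. For $s\in\R$, the map $\pi_su=u(s+\cdot)|_{\R_+}$ sends $\Tb^{\R}$ into $\Tb^+$ and commutes with $\mJ$. Applying \eqref{det1} with $t=0$ to $\pi_{s-n}\mu$ and $\pi_{s-n}\eta$ gives $\Gamma(\pi_s\mu,\pi_s\eta)\le\varepsilon_n$ for every $n$. Thus $\pi_s\mu=\pi_s\eta$ for every $s$. So $\mu$ and $\eta$ have the same joint distributions at any finite set of times, and these determine a Borel measure on $\Cloc(\R;H)$.
\end{proof}

The last result contains \cite[Theorems 4.3 and 4.4]{BFMT}.

\begin{thm}\label{thmAsymp}
Assume \eqref{hyp}. Let $\mu,\eta$ be trajectory statistical solutions on $\R_+$ carried by $\Tb^+$. If $\Gamma((\tau_t\circ\mJ)\mu,(\tau_t\circ\mJ)\eta)\to0$ as $t\to\infty$, then
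\[
 \Gamma(\tau_t\mu,\tau_t\eta)\to0\qquad\text{and}\qquad\gamma_H(\mE_t\mu,\mE_t\eta)\to0.
\]
\end{thm}

\begin{proof}
By \eqref{det1}, $\limsup_{t\to\infty}\Gamma(\tau_t\mu,\tau_t\eta)\le\varepsilon_n$ for every $n$. Let $n\to\infty$, and then use \eqref{det2}.
\end{proof}

\begin{rmk}
In the arXiv version of \cite{BFMT}, the proofs of these two limits use the identity $W_+\circ\tau_t=\tau_t\circ W_+$, stated there as Theorem 3.3(vi). This identity fails in general: applied to $v$ and evaluated at time zero, it reads $0=W_+(v)(t)$. The argument above does not use it, and confirms that both conclusions hold as stated.
\end{rmk}

\end{document}
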